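\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\re}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\bsigma}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bpi}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\bdelta}[1]{\mathbf{\Delta}^0_{#1}}

\title{Lexicographic signatures and Wadge degrees\\ of positional objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casares, Ohlmann, Skrzypczak and Walukiewicz used infinite lexicographic products to build positional objectives of high topological complexity, as a step towards understanding positionality in $\bdelta3$. We prove two classification theorems, which cover all prefix-independent Borel objectives over countably many colours.

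First, we determine the Wadge degrees of positional objectives. Every meagre objective is Wadge equivalent to a positional one, and every other non-trivial positional degree arises from a meagre objective by adding one B\"uchi colour. Some degrees of prefix-independent sets are missed. In $\bdelta3$, they are exactly the duals of the limit levels of the difference hierarchy over $\bsigma2$.

Second, we show that lexicographic constructions are complete. An objective is positional if and only if the states of a deterministic automaton for it can be arranged in a suitable ordered tree, so that the $\eps$-transitions induced by the tree accept no new word. The objective then has explicit universal graphs, whose vertices are finite tuples of ordinals compared lexicographically. In particular, we characterise the positional objectives of $\bdelta3$, $\bsigma3$ and $\bpi3$.
\end{abstract}

\section{Introduction}

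\subsection{Context: Positionality and topological complexity}

Two players, Eve and Adam, push a token forever through a graph whose edges carry colours from a set $C$. Eve wins if the resulting word lies in an objective $W\subseteq C^\omega$. The objective is \emph{positional} if on every graph, of any cardinality, she can play optimally by fixing one outgoing edge at each of her vertices. Throughout this paper $C$ is countable, objectives are prefix-independent, and games may have uncoloured edges.

A classical proof that the parity objective is positional labels each vertex with a \emph{signature}, a tuple of ordinals compared lexicographically~\cite{EJ91,Wal96}. Ohlmann~\cite{Ohl23} showed that a proof by labelling always exists: an objective is positional if and only if it has well-ordered monotone universal graphs. His graphs come from a saturation argument, run separately for each cardinal, and they have no explicit description. Casares, Ohlmann, Skrzypczak and Walukiewicz~\cite{COSW26} constructed explicit graphs for two kinds of infinite lexicographic products. This raises the question of whether lexicographic labellings always suffice.

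\paragraph{Characterisations by automata.}
Positionality has been characterised by automata for $\bsigma2$ objectives~\cite{OS24}, for $\omega$-regular objectives~\cite{CO24}, and for Boolean combinations of $\bsigma2$ sets~\cite{CO25}. In the last two cases, the criterion is that $\eps$-transitions can be added to a parity automaton so as to make its states comparable, without changing its language. Ohlmann and Skrzypczak~\cite{OS24} ask for a characterisation in $\bdelta3$, and this problem is one of the motivations of~\cite{COSW26}. Sun~\cite{Sun26} recently proved that countable unions of positional $\bpi3$ objectives are positional.

\paragraph{Topological complexity.}
The Max-Parity objectives of~\cite{COSW26} are complete for $D_\alpha(\bsigma2)$ when $\alpha$ is even, and for the dual class $D_\alpha(\bpi2)$ when $\alpha$ is odd. Positional objectives are also known that are complete for $\bsigma3$~\cite{COSW26}, $\bpi3$~\cite{COV24} and $\bsigma4$~\cite{Sun26}. These results provide examples. They leave open which Wadge degrees occur, even in $\bdelta3$, and whether positionality rules out any degree of a prefix-independent set.

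\subsection{Contributions}

\paragraph{The Wadge degrees of positional objectives.}
For an objective $M$, let $M^+$ be obtained by adding a colour whose infinite repetition wins for Eve. Apart from the trivially winning objective, the positional Borel degrees are exactly those of $M$ and $M^+$, where $M$ ranges over the meagre Borel objectives (Theorem~\ref{thm:wadge}). This description does not refer to games.

It follows that every Borel objective is Wadge equivalent to a positional objective or to the complement of one. However, gaps occur above every Borel degree (Corollary~\ref{cor:gaps}). In $\bdelta3$, every class $D_\alpha(\bsigma2)$ has a positional complete objective, while $D_\alpha(\bpi2)$ has one if and only if $\alpha$ is a successor (Corollary~\ref{cor:delta3}). It is observed in~\cite{COSW26} that Max-Parity ceases to be positional if limit priorities are declared winning. Our result shows that no other objective can take its place.

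\paragraph{Lexicographic signatures are complete.}
We extend the criterion by $\eps$-transitions to all Borel objectives (Theorem~\ref{thm:layout}). Its witness is a countable object, called a \emph{layout}, and it can be found on any deterministic automaton for the objective. A single layout gives explicit universal graphs for all cardinals.

As a special case, we answer the question of Ohlmann and Skrzypczak, using min-parity automata with priorities in $\omega$ (Corollary~\ref{cor:third}). The signatures that we obtain for $\bpi3$ and for $\bsigma3$ have the shapes found in~\cite{COSW26} for max- and min-lexicographic products, respectively.

\paragraph{Methods.}
The idea of completing an automaton with $\eps$-transitions, and of reading them off a universal graph, is due to Casares and Ohlmann~\cite{CO24,CO25}. The main new point is that each priority can be completed independently of the others, which allows infinitely many of them. The order constraints on our signatures come from Shoenfield's representation of coanalytic sets~\cite{Sho61}. Tuples of unbounded length appear in~\cite{COV24}, and height functions for $\bpi3$ objectives in~\cite{Sun26}. The classification of degrees uses a covering theorem of Solecki~\cite{Sol94}, together with constructions familiar in Wadge theory~\cite{Dup01}.

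\paragraph{Structure of the paper.}
Section~\ref{sec:prelims} collects the background. Section~\ref{sec:layouts} proves the characterisation by layouts. Section~\ref{sec:wadge} uses it to classify the Wadge degrees.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Sequences and objectives.}
The entries of a sequence $s$ are $s_0,s_1,\dots$, and $s|k$ is its prefix of length $k$. Sequences of ordinals are compared lexicographically. An \emph{objective} is a set $W\subseteq C^\omega$, with $C$ countable and non-empty, such that $cw\in W\iff w\in W$ for all $c\in C$ and $w\in C^\omega$.

Let $b$ be a fresh colour. The objective $W^-$ consists of the words over $C\cup\{b\}$ that have a suffix in $W$. The objective $W^+$ consists of these words and of those with infinitely many occurrences of $b$. They are the lexicographic products of $W$ with the two trivial objectives over $\{b\}$.

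\paragraph{Graphs and universality.}
Graphs are directed and edge-coloured, and may have sinks. A graph \emph{satisfies} $W$ if all its infinite paths are labelled by words of $W$. A \emph{morphism} $G\to U$ is a map on vertices that preserves coloured edges. We write $G[v]$ for the part of $G$ reachable from $v$. An ordered graph is \emph{monotone} if $x\geq x'\re c y'\geq y$ implies $x\re c y$. A graph $U$ is \emph{$\kappa$-universal} for $W$ if it satisfies $W$, and every graph of size ${<\kappa}$ satisfying $W$ has a morphism to $U$.

Games and positionality are as in~\cite{COSW26}. In particular, edges may be uncoloured, and Eve wins a play if its colours form a finite word or a word of $W$. We use positionality only through the following results.

\begin{thm}[{\cite[Theorem~3.1, Lemma~4.5, Theorem~5.2]{Ohl23}}]\label{thm:ohlmann}
Let $W$ be an objective.
\begin{enumerate}
\item $W$ is positional if and only if it has a well-ordered monotone $\kappa$-universal graph for every cardinal $\kappa$.
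\item For this it suffices to have, for every $\kappa$, a well-ordered monotone graph $U$ satisfying $W$, such that every non-empty graph $G$ of size ${<\kappa}$ satisfying $W$ has a vertex $v$ with $G[v]\to U$.
\item If $W$ is positional, then so is $W^+$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:rank}
Let $\kappa$ be uncountable. In a graph of size ${<\kappa}$, suppose that some edges are called strict, and that no path has infinitely many strict edges. Then the vertices can be labelled with ordinals ${<\kappa}$ that do not increase along edges and decrease along strict edges.
\end{lem}
\begin{proof}
Put $y$ below $x$ if some path from $x$ ends with a strict edge into $y$. This relation is well-founded, and its rank function is such a labelling.
\end{proof}

\paragraph{Wadge reducibility.}
Each Borel set $A$ comes with an ambient space, which is a non-empty closed subset of $D^\omega$ for a countable $D$. We write $\neg A$ for its complement in that space. For a closed subset $F$ of the space, $A\rs F$ is the set $A\cap F$ with ambient space $F$. A \emph{cone} is a non-empty set consisting of all points with a given finite prefix.

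We write $A\leq B$ if $A=f^{-1}(B)$ for a continuous map $f$ between the ambient spaces. The associated equivalence is $\equiv$, and its classes are the \emph{Wadge degrees}. On Borel sets, the strict order $<$ is well-founded. Wadge's lemma states that $A\leq B$ or $B\leq\neg A$~\cite[Section~21.E]{Kec95}. Consequently, if $A<B$, then both $A$ and $\neg A$ are strictly below both $B$ and $\neg B$.

A Borel objective is meagre or comeagre. Indeed, if it is not meagre then it is comeagre in a cone, and we may delete the prefix that defines the cone.

\section{Lexicographic signatures for Borel objectives}\label{sec:layouts}

\subsection{Definitions and statement of the result}

\paragraph{Stack automata.}
A \emph{stack automaton} $\A$ over $C$ consists of:
\begin{itemize}
\item a countable set of states, each state $q$ having a \emph{stack} $\sigma(q)\in\omega^{<\omega}$, whose length we denote by $n(q)$;
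\item transitions $q\re{c:p}q'$, with a colour $c\in C$ and a \emph{priority} $p\in\omega$, such that $\sigma(q)$ and $\sigma(q')$ have a common prefix of length $\lceil p/2\rceil$;
\item a Borel set $X\subseteq\omega^\omega$.
\end{itemize}
If the priorities of a run tend to infinity, then its stacks converge to a point of $\omega^\omega$. A run is \emph{accepting} if the $\liminf$ of its priorities is finite and even, or if it is infinite and the limit stack belongs to $X$. Runs may start in any state.

We call $\A$ a \emph{deterministic automaton for $W$} if every state has exactly one transition of each colour and, from every state, the run on $w$ is accepting exactly when $w\in W$. Every Borel objective has such an automaton. Viewing $C$ as a subset of $\omega$, take the states $u\in C^*$, the stacks $\sigma(u)=u$, the transitions $u\re{c:2|u|}uc$, and $X=W$.

\paragraph{Layouts.}
A layout places the states at the leaves of an ordered tree.

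\begin{defi}
A \emph{layout} of $\A$ assigns to each state $q$ a sequence $t(q)$ of $n(q)+1$ ordinals, subject to three conditions.
\begin{enumerate}
\item[(L1)] If $q\neq q'$, then $t(q)$ is not a prefix of $t(q')$.
\item[(L2)] If $k\leq n(q),n(q')$ and $t(q)|k=t(q')|k$, then $\sigma(q)|k=\sigma(q')|k$.
\item[(L3)] No infinite branch of $t$ has its stack in $X$.
\end{enumerate}
Here an \emph{infinite branch} is an infinite sequence each of whose finite prefixes is a prefix of some $t(q)$. By (L2), it determines a point of $\omega^\omega$, which we call its stack.
\end{defi}

The \emph{completion} $\A_t$ is obtained by adding transitions labelled by a new letter $\eps$. Whenever $k\leq n(q),n(q')$ and $t(q)|k=t(q')|k$, we add
\[
q\re{\eps\,:\,2k-1}q'\quad\text{if }k\geq1,
\qquad\qquad
q\re{\eps\,:\,2k}q'\quad\text{if }t_k(q)>t_k(q').
\]
By (L2), $\A_t$ is again a stack automaton. The layout is \emph{sound} for $W$ if, whenever an accepting run of $\A_t$ reads infinitely many colours, these colours form a word of $W$.

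\paragraph{Signatures.}
Fix relations $\prec_\sigma$, for $\sigma\in\omega^{<\omega}$, with the following properties. The relation $\prec_\sigma$ consists of pairs $i<j<|\sigma|$, and whether $i\prec_\sigma j$ depends only on $\sigma|(j+1)$. Moreover, for $x\in\omega^\omega$ and ${\prec_x}=\bigcup_k{\prec_{x|k}}$,
\begin{equation}\label{eq:chain}
x\notin X\iff\text{there is an infinite chain }i_0\prec_x i_1\prec_x\cdots.
\end{equation}
For $X=\omega^\omega$ we can take the empty relations, and for $X=\emptyset$ the usual order. In general, $\neg X$ is the projection of the set of branches of a tree $R$ of pairs of finite sequences of equal length. List $\omega^{<\omega}$ as $y^0,y^1,\dots$, with every sequence after its proper prefixes, so that $|y^j|\leq j$. Put $i\prec_\sigma j$ if $y^i$ is a proper prefix of $y^j$ and $(\sigma|k,y^j)\in R$ for $k=|y^j|$.

Let $\kappa$ be an uncountable cardinal. A \emph{signature} for $q$ is a tuple $s\in\kappa^{n(q)}$ such that $s_i>s_j$ whenever $i\prec_{\sigma(q)}j$. The graph $\Sig(\A,\kappa)$ has as vertices the pairs $(q,s)$, where $s$ is a signature for $q$. A transition $q\re{c:p}q'$ produces all edges $(q,s)\re c(q',s')$ such that
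\begin{equation}\label{eq:edge}
s|k\geq s'|k\quad\text{for }k=\lceil p/2\rceil,\qquad\text{with strict inequality if $p$ is odd.}
\end{equation}

Given a layout $t$, we order these vertices by comparing the interleavings
\[
t_0(q),\ s_0,\ t_1(q),\ s_1,\ \dots,\ s_{n(q)-1},\ t_{n(q)}(q).
\]
By (L1), no interleaving is a prefix of another, so the order is total. The graph $U(\A,t,\kappa)$ has the same vertices. It has an edge $x\re c y$ whenever $x\geq x'\re c y'\geq y$ for some edge $x'\re c y'$ of $\Sig(\A,\kappa)$.

\begin{thm}\label{thm:layout}
Let $W$ be a Borel objective, and let $\A$ be any deterministic automaton for $W$. Then $W$ is positional if and only if $\A$ has a sound layout. For every sound layout $t$ and every uncountable $\kappa$, the graph $U(\A,t,\kappa)$ is well-ordered, monotone and $\kappa$-universal for $W$.
\end{thm}

\subsection{Applications: the third level of the Borel hierarchy}

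Call an automaton \emph{flat} if its stacks use only the symbol $0$. It is then a min-parity automaton with priorities in $\omega$, in which each state is incident to finitely many priorities. Condition (L2) is vacuous. The set $X$ only decides whether \emph{divergent} runs, those whose priorities tend to infinity, are accepting.

\begin{cor}\label{cor:third}
An objective is positional and belongs to $\bsigma3$, $\bpi3$ or $\bdelta3$ if and only if it has a deterministic flat automaton which, respectively,
\begin{enumerate}
\item rejects divergent runs and has a sound layout;
\item accepts divergent runs and has a sound layout without infinite branches;
\item is as in (2) and itself has no divergent run.
\end{enumerate}
\end{cor}

\begin{proof}
The conditions ``the $\liminf$ is finite and even'' and ``the $\liminf$ is finite and odd'' are both $\bsigma3$. So automata of the three kinds recognise sets in the stated classes. By Theorem~\ref{thm:layout}, it remains to find a deterministic flat automaton of the right kind for each objective $W$ in the class.

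The sequences in $\omega^\omega$ with finite $\liminf$ form a $\bsigma3$-complete set~\cite[Section~23.A]{Kec95}. So for $W\in\bsigma3$ there is $h\colon C^*\to\omega$ such that $w\in W$ if and only if $\liminf_i h(w|i)<\infty$. To get $h$, let a reduction reveal at most one output letter per input letter, and take this letter, or the length of the input when there is none. For $W\in\bpi3$, let $h'$ be such a function for $\neg W$.

In the three cases, put $\pi=2h$, $\pi=2h'+1$ and $\pi=\min(2h,2h'+1)$. Take the states $u\in C^*$ with stacks $0^{\pi(u)}$, and give the transition from $u$ to $uc$ the priority $\min(\pi(u),\pi(uc))$.
\end{proof}

In case (2), signatures are unconstrained tuples and the layout is a well-founded tree. This is the shape of the nested sums used in~\cite{COSW26} for Max-Parity. In case (1), signatures are decreasing tuples, which play the role of the non-increasing functions used there for min-lexicographic products.

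\paragraph{The $\omega$-B\"uchi objective.}
As an illustration, let $W\subseteq\omega^\omega$ require that some colour occurs infinitely often. Take the states $q\in\omega$ with stacks $0^q$, the transitions $q\re{c\,:\,2\min(q,c)}c$, and $X=\emptyset$. Let $t(q)=0^q1$. Every $\eps$-transition into the state $m$ has priority ${<2m}$. A run with $\liminf$ equal to $2m$ enters $m$ infinitely often, so it reads $m$ infinitely often. Hence $t$ is sound. The resulting universal graph consists of decreasing sequences of ordinals in the Kleene--Brouwer order.

\subsection{From layouts to universal graphs}

\begin{lem}\label{lem:paths}
Let $\A$ be any stack automaton. A run that produces an infinite path of $\Sig(\A,\kappa)$ is accepting.
\end{lem}
\begin{proof}
Suppose that the $\liminf$ of the priorities is $2k-1$. By~\eqref{eq:edge}, the prefix $s|k$ eventually never increases, and it decreases infinitely often. This is impossible in $\kappa^k$.

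Suppose that the priorities tend to infinity, and let $x$ be the limit stack. Each prefix $s|k$ is eventually non-increasing, hence eventually constant. The limit signature satisfies $s_i>s_j$ whenever $i\prec_x j$. So $\prec_x$ has no infinite chain, and $x\in X$ by~\eqref{eq:chain}.
\end{proof}

\begin{lem}\label{lem:labelling}
Let $\A$ be a deterministic automaton for $W$, and let $G$ be a graph of size ${<\kappa}$ satisfying $W$. There are signatures $s(v,q)$ for $q$, indexed by vertices $v$ and states $q$, such that $(q,s(v,q))\re c(q',s(v',q'))$ in $\Sig(\A,\kappa)$ whenever $v\re c v'$ and $q\re{c:p}q'$.
\end{lem}
\begin{proof}
Form a graph on the triples $(v,q,i)$ with $i<n(q)$. It has two kinds of edges:
\begin{itemize}
\item $(v,q,i)\to(v',q',i)$ if $v\re c v'$ and $q\re{c:p}q'$ with $p\geq2i+1$, strict when $p=2i+1$;
\item $(v,q,i)\to(v,q,j)$ if $i\prec_{\sigma(q)}j$, always strict.
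\end{itemize}
Suppose that a path has infinitely many strict edges. The index never decreases and is bounded at each state, so the path has infinitely many edges of the first kind. They form a run on a word of $W$, which must be accepting.

If the index stabilises at $i$, this run has $\liminf$ equal to $2i+1$. Otherwise its priorities tend to infinity, and it has a limit stack $x$. Once the index is $j$, the first $j+1$ stack symbols never change. So the successive indices form an infinite $\prec_x$-chain, and $x\notin X$. Both cases are contradictory.

Let $s_i(v,q)$ be the label of $(v,q,i)$ given by Lemma~\ref{lem:rank}. The edges of the second kind make $s(v,q)$ a signature. Those of the first kind give~\eqref{eq:edge}.
\end{proof}

\begin{prop}\label{prop:sufficient}
If $\A$ is a deterministic automaton for $W$ and $t$ is a sound layout, then $U=U(\A,t,\kappa)$ is well-ordered, monotone and $\kappa$-universal for $W$.
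\end{prop}
\begin{proof}
Monotonicity holds by construction. We check the other properties in turn.

\emph{The order is well-founded.} Take an infinite decreasing sequence of interleavings. If their first $k$ entries are eventually constant, then they eventually have more than $k$ entries, since none is a prefix of another. The next entry is then non-increasing, hence eventually constant. So the sequence converges to an infinite interleaving $t_0,s_0,t_1,s_1,\dots$. Here $(t_i)$ is an infinite branch, with some stack $x$, and $s_i>s_j$ whenever $i\prec_x j$. Thus $x\in X$, contradicting (L3).

\emph{The graph satisfies $W$.} Every strict inequality $(q,s)>(q',s')$ is an $\eps$-edge of $\Sig(\A_t,\kappa)$. Indeed, if the first difference is at $t_k$, we use the $\eps$-transition of priority $2k$. If it is at $s_{k-1}$, we use the one of priority $2k-1$. So an infinite path of $U$ expands to a path of $\Sig(\A_t,\kappa)$ with the same colours. Lemma~\ref{lem:paths} and soundness show that they form a word of $W$.

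\emph{Universality.} Take $G$ and $s(v,q)$ as in Lemma~\ref{lem:labelling}, and let $\phi(v)$ be the least of the vertices $(q,s(v,q))$. Suppose that $v\re c v'$, and that $\phi(v)$ has state $q$. If $q'$ is the $c$-successor of $q$, then $\phi(v)\re c(q',s(v',q'))\geq\phi(v')$. So $\phi$ is a morphism.
\end{proof}

\subsection{From universal graphs to layouts}

Let $W$ be positional and let $\A$ be a deterministic automaton for it. We first describe the accepting runs of $\A$ by a B\"uchi automaton. We then order the states of that automaton by means of a universal graph, and assemble these comparisons into a layout.

\paragraph{A B\"uchi automaton.}
Since $X$ is analytic, it is the projection of the set of branches of a tree $S$ of pairs of finite sequences of equal length. We include the pair of empty sequences in $S$, and call the elements of $S$ \emph{guesses}. A guess $z=(\tau,\eta)$ has length $|z|=|\tau|$, and it \emph{fits} $q$ if $\tau$ is a prefix of $\sigma(q)$.

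The automaton $\B$ has the states $(q,m)$ with $m\leq n(q)$, and the states $(q,z)$ where $z$ fits $q$. Each transition $q\re{c:p}q'$ of $\A$ gives the following transitions of colour $c$ between these states:
\begin{itemize}
\item $(q,m)\to(q',m)$ if $p\geq2m$, called \emph{good} when $p=2m$;
\item $(q,z)\to(q',z')$ if $p\geq2|z|$ and $z'$ extends or equals $z$, called \emph{good} when $z'\neq z$.
\end{itemize}
A run of $\B$ with infinitely many good transitions projects to an accepting run of $\A$. Hence it reads a word of $W$.

\begin{lem}\label{lem:keys}
One can assign to each state $b$ of $\B$ a \emph{key} $K(b)$, from a well-ordered set, so that the following hold.
\begin{enumerate}
\item[(K1)] Consider an infinite sequence of steps, each a transition of $\B$ or a \emph{jump} from $b$ to some $b'$ with $K(b)\geq K(b')$. Call a jump good if the inequality is strict. If infinitely many steps are good and infinitely many are transitions, then the word read is in $W$.
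\item[(K2)] If $m=n(q)$, then no other state has the key $K(q,m)$.
\item[(K3)] If $z'$ properly extends $z$ and fits $q$, and some other state has the key $K(q,z)$, then $K(q,z)>K(q,z')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be the graph on the pairs $(b,\alpha)$ with $\alpha<\omega_1$. A transition $b\re c b'$ produces the edges $(b,\alpha)\re c(b',\alpha')$ for all $\alpha,\alpha'$ if it is good, and for $\alpha>\alpha'$ otherwise. Then $H$ satisfies $W$. So it has a morphism $\phi$ to a well-ordered monotone graph $U$ satisfying $W$, whose vertices we identify with ordinals.

Let $\Out(x)$ be the set of pairs $(c,y)$ with $x\re c y$ in $H$. We may assume that
\begin{equation}\label{eq:out}
\Out(x)\supseteq\Out(y)\implies\phi(x)\geq\phi(y).
\end{equation}
Indeed, we can replace $\phi(y)$ by $\min\{\phi(x)\mid\Out(x)\supseteq\Out(y)\}$, which is again a morphism because $U$ is monotone. In particular, each function $\psi_b(\alpha)=\phi(b,\alpha)$ is non-decreasing.

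Let $\lambda_b=\sup_\alpha\psi_b(\alpha)$, and number the states of $\B$ injectively by positive integers. Put $K(b)=(\lambda_b,j)$, where $j$ is the number of $b$ if the supremum is attained, and $j=0$ otherwise. Keys are ordered lexicographically. Note that if two distinct states share a key, then their supremum is not attained.

For (K2), the state $(q,n(q))$ has only good outgoing transitions. By~\eqref{eq:out} its function $\psi$ is constant, so the supremum is attained.

For (K3), every transition from $(q,z')$ gives a good transition from $(q,z)$ with the same colour and target. By~\eqref{eq:out}, $\lambda_{(q,z')}\leq\psi_{(q,z)}(0)<\lambda_{(q,z)}$.

For (K1), we choose countable ordinals $\alpha_0<\alpha_1<\cdots$ such that, for all $b,b'$ and $k$,
\begin{align}
K(b)>K(b')&\implies\psi_b(\alpha_0)\geq\lambda_{b'},\label{eq:a}\\
K(b)=K(b')&\implies\psi_b(\alpha_{k+1})\geq\psi_{b'}(\alpha_k).\label{eq:b}
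\end{align}
In~\eqref{eq:a}, either $\lambda_b>\lambda_{b'}$, or they are equal and $\lambda_b$ is attained. In~\eqref{eq:b}, either $b=b'$, or the common supremum is not attained. So for each pair of states, all large enough values of $\alpha_0$, respectively $\alpha_{k+1}$, work. There are countably many pairs, so the choice is possible.

Now take a sequence of steps as in (K1), through states $b_0,b_1,\dots$. Let $k_i$ be the number of steps from $b_i$ that precede the next good step, and put $x_i=\psi_{b_i}(\alpha_{k_i})$. A transition of colour $c$ gives an edge $x_i\re c x_{i+1}$ of $U$. A jump gives $x_i\geq x_{i+1}$, by~\eqref{eq:a} if it is good and by~\eqref{eq:b} otherwise. By monotonicity the word read labels a path of $U$, so it is in $W$.
\end{proof}

\paragraph{The layout.}
List the guesses as $z_0,z_1,\dots$, with repetitions allowed, so that $|z_m|\leq m$. For $m\leq n(q)$, put
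\[
T_m(q)=\big(K(q,m),\ K(q,z_m),\ \sigma_m(q)\big),
\]
where an undefined component is replaced by a new least element. For each $m$ these triples are well-ordered lexicographically. Let $t_m(q)$ be the position of $T_m(q)$ among them.

\begin{lem}\label{lem:islayout}
The assignment $t$ is a layout.
\end{lem}
\begin{proof}
Condition (L1) follows from (K2), and (L2) from the third components.

For (L3), suppose that an infinite branch has its stack $x$ in $X$. Let $e_0,e_1,\dots$ be the guesses along a branch of $S$ that projects to $x$, with $|e_k|=k$. Fix $k$. For all states $q$ such that $t(q)$ follows the infinite branch for long enough, $e_k$ fits $q$ and $K(q,e_k)$ has the same value $K_k$. This is because $e_k$ is some $z_m$. There are infinitely many such states, so (K3) gives $K_k>K_{k+1}$. This holds for every $k$, which is impossible.
\end{proof}

\begin{lem}\label{lem:issound}
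The layout $t$ is sound.
\end{lem}
\begin{proof}
Take an accepting run of $\A_t$ that reads infinitely many colours. We may discard finite prefixes of it. Observe that every transition of priority ${>2m}$ preserves $\sigma|(m+1)$, and that every $\eps$-transition of priority ${>2m}$ preserves $T_m$. An $\eps$-transition of priority $2m$ decreases $T_m$.

\emph{The $\liminf$ is $2m$.} We may assume that all priorities are at least $2m$, so that $\sigma|m$ is constant. We look at the transitions of priority $2m$.
\begin{itemize}
\item Suppose that infinitely many of them read a colour or decrease the first component of $T_m$. Replacing each state $q$ by $(q,m)$ gives a sequence as in (K1).
\item Otherwise, we may assume that they are all $\eps$-transitions preserving the first component. Suppose that infinitely many decrease the second one. Since $|z_m|\leq m$, the guess $z_m$ then fits all states of the run. Replacing each $q$ by $(q,z_m)$ gives a sequence as in (K1).
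\item Otherwise, they eventually all decrease $\sigma_m$, which the other transitions preserve. This is impossible.
\end{itemize}

\emph{The priorities tend to infinity.} The limit stack is in $X$. Let $e_0,e_1,\dots$ be the guesses along a branch of $S$ that projects to it, with $|e_k|=k$. Write $e_k=z_{m(k)}$, so that $m(k)\geq k$. From some time $N_k$ on, all priorities exceed $2m(k)$. From then on $e_k$ fits the current state, the coloured transitions have priority at least $2k$, and the $\eps$-transitions preserve $K(\cdot,e_k)$.

Starting at time $N_0$, pair the states of the run with $e_0$, then with $e_1$, and so on. Pass from $e_k$ to $e_{k+1}$ at a coloured transition taken after time $N_{k+1}$. Each of these changes is a good transition of $\B$, so we again obtain a sequence as in (K1).
\end{proof}

\noindent
Theorem~\ref{thm:layout} follows from Proposition~\ref{prop:sufficient}, Theorem~\ref{thm:ohlmann}(1), and Lemmas~\ref{lem:islayout} and~\ref{lem:issound}.

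\section{The Wadge degrees of positional objectives}\label{sec:wadge}

\subsection{Definitions and statement of the result}

\begin{thm}\label{thm:wadge}
A Borel set is Wadge equivalent to a positional objective if and only if it is Wadge equivalent to one of the following:
\begin{enumerate}
\item the trivially winning objective $C^\omega$;
\item a meagre Borel objective $M$;
\item $M^+$, for a meagre Borel objective $M$.
\end{enumerate}
\end{thm}

\paragraph{Sums.}
Let $V_0,V_1,\dots$ be objectives, renamed so that their sets of colours $C_n$ are disjoint. Their \emph{sum} $\bigoplus_nV_n$ consists of the words over $\bigcup_nC_n$ that have a suffix in some $V_n$. It is covered by the closed nowhere dense sets ``from position $k$ on, all colours are in $C_n$''. On such a set, it reduces to $V_n$. In particular, it is meagre.

\paragraph{Homogeneous sets.}
A Borel set $B$ is \emph{homogeneous} if $B\leq B\rs F$ for every cone $F$ of its ambient space. Every Borel objective is homogeneous.

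\begin{lem}\label{lem:restart}
Let $B$ be homogeneous and meagre. Let $A$ be Borel, and let $F_0,F_1,\dots$ be closed subsets of its ambient space.
\begin{enumerate}
\item If the $F_n$ cover $A$ and $A\rs F_n\leq B$ for all $n$, then $A\leq B$.
\item If the $F_n$ cover $\neg A$ and $B\leq A$, then $B\leq A\rs F_n$ for some $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Cover $B$ by closed nowhere dense sets $N_n$. We build a reduction in stages. At the start of stage $n$, extend the current output by at least one letter, to a word whose cone $F$ misses $N_n$. By homogeneity there is a reduction $f_n$ of $A\rs F_n$ to $B\rs F$. While the input read so far is a prefix of a point of $F_n$, output the letters of its image under $f_n$ as they become determined. When this fails, go to stage $n+1$.

If stage $n$ never ends, the input is in $F_n$ and the output is its image under $f_n$. If all stages end, the input is outside $A$ and the output is outside $B$.

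(2) Let $f$ reduce $B$ to $A$. The closed sets $f^{-1}(F_n)$ cover the comeagre set $\neg B$, so one of them contains a cone $F$. Then $B\leq B\rs F\leq A\rs F_n$.
\end{proof}

Taking complements gives a dual of (1) for comeagre $B$, in which the $F_n$ cover $\neg A$. For a Borel objective $V$, apply it to $V^+$ and the closed sets ``no $b$ after position $k$''. We obtain
\begin{equation}\label{eq:plus}
\text{if $V\leq Y$ and $Y$ is a comeagre Borel objective, then $V^+\leq Y$.}
\end{equation}
Since $Y\leq Y^+$ and $Y^+$ is always comeagre, $V\equiv Y$ implies $V^+\equiv Y^+$.

\subsection{Applications: gaps and the difference hierarchy}

We draw three consequences before proving Theorem~\ref{thm:wadge}. The first is immediate, since a Borel objective is meagre or comeagre.

\begin{cor}
Every Borel objective is Wadge equivalent to a positional objective or to the complement of one.
\end{cor}

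\begin{cor}\label{cor:gaps}
Let $V_0<V_1<\cdots$ be Borel objectives and let $N=\bigoplus_nV_n$. Then $\neg N$ is not Wadge equivalent to any positional objective.
\end{cor}
\begin{proof}
Suppose it is. As $N\neq\emptyset$, we have $\neg N\equiv M$ or $\neg N\equiv M^+$ for a meagre objective $M$. In both cases $M\leq\neg N\leq M^+$. Lemma~\ref{lem:restart}(2) gives $M\leq\neg V_n$ for some $n$. Let $Y$ be whichever of $V_{n+1}$ and $\neg V_{n+1}$ is comeagre. Then $M\leq Y$, so $M^+\leq Y$ by~\eqref{eq:plus}. Thus $\neg V_{n+2}\leq\neg N\leq Y$, whereas $Y<\neg V_{n+2}$.
\end{proof}

Every Borel set reduces to a Borel objective (see Lemma~\ref{lem:Pdegree}), so such gaps occur above every Borel degree.

\begin{cor}\label{cor:delta3}
The Wadge degrees of positional $\bdelta3$ objectives are exactly the following: the two trivial degrees, the $D_\alpha(\bsigma2)$-complete degrees for $1\leq\alpha<\omega_1$, and the $D_\alpha(\bpi2)$-complete degrees for successor ordinals $\alpha<\omega_1$.
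\end{cor}
\begin{proof}
Let $M_\alpha$ consist of the words over $\alpha+1$ whose $\limsup$ has parity opposite to that of $\alpha$. Thus $M_0=\emptyset$. By~\cite[Section~3.3]{COSW26}, $M_\alpha$ is $D_\alpha(\bsigma2)$-complete. The difference hierarchy is strict and exhausts $\bdelta3$~\cite[Section~22.E]{Kec95}.

The set $M_\alpha$ is covered by the closed nowhere dense sets ``from position $k$ on, all colours are at most $\beta$'', for $\beta<\alpha$. On such a set, it reduces to $M_\beta$ or to $\neg M_\beta$. So $M_\alpha$ is meagre. Moreover, $M_\alpha^+$ is $\neg M_{\alpha+1}$, with $b$ renamed to $\alpha+1$. By Theorem~\ref{thm:wadge}, all the listed degrees occur.

Let $\lambda$ be a limit, and let $(\beta_n)$ increase to $\lambda$. Applying Lemma~\ref{lem:restart}(1) in both directions gives $M_\lambda\equiv\bigoplus_nM_{\beta_n}$. By Corollary~\ref{cor:gaps}, the degree of $\neg M_\lambda$ does not occur.

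It remains to see that every $\bdelta3$ objective $W$ is equivalent to some $M_\alpha$ or $\neg M_\alpha$. Up to complementation, $W$ is meagre. Take $\alpha$ least such that $W\leq M_\alpha$ or $W\leq\neg M_\alpha$. We cannot have $W\leq\neg M_\alpha$. For $\alpha=0$ this is because $W$ is meagre, and for $\alpha>0$ Lemma~\ref{lem:restart}(2) would contradict minimality. So $W\leq M_\alpha$, and $M_\alpha\leq W$ by Wadge's lemma.
\end{proof}

\subsection{Positional representatives of meagre objectives}

\paragraph{A positional objective built from a Borel set.}
Let $A$ be a Borel set, whose ambient space we view as a subset of $\omega^\omega$. Let $T$ be the tree of finite prefixes of points of that space, and fix an injection $\iota\colon T\to\omega$. The colours are the non-empty words $v\in T$, and $\hat v$ denotes $v$ without its last letter. We call a pair $(u,v)$
\[
\text{a \emph{match} if }\hat v=u,\qquad
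\text{a \emph{fall} if }\iota(\hat v)<\iota(u),\qquad
\text{a \emph{rise} if }\iota(\hat v)>\iota(u).
\]
A word belongs to $P(A)$ if its pairs of consecutive colours include finitely many rises, and one of the following holds:
\begin{itemize}
\item they include infinitely many falls;
\item they are eventually all matches, and the colours converge to a point of $A$.
\end{itemize}
This is a Borel objective.

\begin{lem}\label{lem:Ppositional}
The objective $P(A)$ is positional.
\end{lem}
\begin{proof}
It has a deterministic automaton with states $u\in T$, stacks $\sigma(u)=0u$, and $X=\{0x\mid x\in A\}$. Reading $v$ in state $u$ leads to $v$. The priority is $1$ if $(u,v)$ is a rise, $2$ if it is a fall, and $2|u|+2$ if it is a match.

Take the layout $t(u)=0\,\iota(u)\,0^{|u|}$, which has no infinite branch. Its $\eps$-transitions are those of priority $1$ between any two states, those of priority $2$ that decrease $\iota$, and loops of odd priority.

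Consider an accepting run of the completion that reads infinitely many colours. Eventually it avoids priority $1$. From then on, if $v,v'$ are consecutive colours and $v'$ is read in state $u$, then
\[
\iota(\hat v')\leq\iota(u)\leq\iota(v).
\]
So the word has finitely many rises. If it has infinitely many falls, it is in $P(A)$. Otherwise these inequalities are eventually equalities. The $\eps$-transitions are then loops of odd priority, and the coloured transitions are matches whose priorities tend to infinity. So the $\liminf$ is not a finite even number, and the limit stack must be in $X$. The layout is therefore sound, and Theorem~\ref{thm:layout} applies.
\end{proof}

\begin{lem}\label{lem:Pdegree}
We have $A\leq P(A)$. If $A$ is homogeneous and comeagre, and $A\leq M$ for a meagre Borel objective $M$, then $P(A)\leq M$.
\end{lem}
\begin{proof}
For the first claim, map a point to the sequence of its non-empty prefixes.

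For the second, let $R_n$ be the closed set of words with no rise after position $n$. Inside $R_n$, the complement of $P(A)$ is covered by the closed sets ``only matches after position $k$''. On each of these, taking the limit reduces $P(A)$ to $A$. By the dual of Lemma~\ref{lem:restart}(1), $P(A)\rs R_n\leq A\leq M$. The sets $R_n$ cover $P(A)$, so Lemma~\ref{lem:restart}(1) concludes.
\end{proof}

\begin{lem}\label{lem:sum}
A sum $V=\bigoplus_nV_n$ of positional objectives is positional.
\end{lem}
\begin{proof}
Take well-ordered monotone $\kappa$-universal graphs $U_n$ for the $V_n$. Place them in increasing order of $n$, and add edges of every colour from each vertex to all vertices of the earlier graphs. The result is well-ordered and monotone. It satisfies $V$, since an infinite path eventually stays in one $U_n$.

Let $G$ be a non-empty graph of size ${<\kappa}$ satisfying $V$. Some $G[v]$ uses colours from only one $C_n$, since otherwise we could build a path that changes alphabet infinitely often. Then $G[v]\to U_n$, and Theorem~\ref{thm:ohlmann}(2) applies.
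\end{proof}

\paragraph{Covering a meagre objective.}
We use the following result.

\begin{thm}[{Solecki~\cite[Theorem~1]{Sol94}}]\label{thm:solecki}
Let $\mathcal F$ be a family of closed subsets of a Polish space. If an analytic set cannot be covered by countably many members of $\mathcal F$, then it contains a $\bpi2$ set that cannot be so covered.
\end{thm}

\begin{prop}\label{prop:meagre}
Every meagre Borel objective $M$ is Wadge equivalent to a positional objective.
\end{prop}
\begin{proof}
The empty objective is positional, so let $M\neq\emptyset$. Let $\mathcal F$ consist of the closed sets $F$ such that $M\rs F\leq V\leq M$ for some positional objective $V$. Call a set \emph{small} if countably many members of $\mathcal F$ cover it. We claim that $M$ is small.

Otherwise, Theorem~\ref{thm:solecki} gives a $\bpi2$ set $H\subseteq M$ that is not small. Remove from $H$ all cones whose intersection with $H$ is small. There are countably many cones, so what remains is a non-empty $\bpi2$ set $H'$, none of whose non-empty intersections with cones is small. Let $Z$ be its closure. Since $H'$ is a dense $\bpi2$ subset of $Z$, the set $M$ is comeagre in every cone of $Z$.

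Choose a cone $F$ of $Z$ for which $A=M\rs F$ has minimal Wadge degree. The restriction of $A$ to a smaller cone reduces to $A$, so by minimality $A$ is homogeneous. It is also comeagre, and $A\leq M$. By Lemmas~\ref{lem:Ppositional} and~\ref{lem:Pdegree}, $P(A)$ witnesses that $F\in\mathcal F$. So $H'\cap F$ is small, a contradiction.

Hence $M$ is covered by closed sets $F_0,F_1,\dots$ with $M\rs F_n\leq V_n\leq M$, where the $V_n$ are positional. Their sum $V$ is positional by Lemma~\ref{lem:sum}. Both $M$ and $V$ are meagre Borel objectives, and Lemma~\ref{lem:restart}(1) gives $M\leq V$ and $V\leq M$.
\end{proof}

If $V\equiv M$ is positional, then $V^+\equiv M^+$, and $V^+$ is positional by Theorem~\ref{thm:ohlmann}(3). The objective $C^\omega$ is positional too. So all the degrees in Theorem~\ref{thm:wadge} occur.

\subsection{No other degree occurs}

Let $W\neq C^\omega$ be a positional Borel objective. Let $\J$ be the family of sets $B\subseteq C$ such that every word with infinitely many occurrences of colours from $B$ is in $W$. Thus $\emptyset\in\J$ and $C\notin\J$. For $B\in\J$, let $W_B$ be the objective $W\cap(C\setminus B)^\omega$ over $C\setminus B$. If $B\neq\emptyset$, then
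\begin{equation}\label{eq:WB}
W\equiv W_B^+.
\end{equation}
The two reductions replace the colours of $B$ by $b$, and $b$ by a fixed colour of $B$.

It would suffice to find $B\in\J$ with $W_B$ meagre. Such a set need not exist, as the $\omega$-B\"uchi objective shows. We handle the remaining case by a variant of the Banach--Mazur game.

\paragraph{The game.}
Each position has a \emph{forbidden set} $B\in\J$, initially empty. Adam and Eve alternate, and Adam starts. A move is a pair $(v,B')$, where $v$ is a non-empty word over $C\setminus B$ and $B'\supseteq B$ is the next forbidden set, again in $\J$. Eve wins if the concatenation of the words played is in $W$. This game is Borel, so it is determined by Martin's theorem, which allows any set of moves~\cite[Theorem~20.5]{Kec95}.

\begin{lem}\label{lem:adam}
Adam has a winning strategy.
\end{lem}
\begin{proof}
Suppose that Eve has one. Form a graph from the positions consistent with it, spelling out each move as a path. This graph satisfies $W$, so it has a morphism $\phi$ to a well-ordered monotone graph $U$ satisfying $W$.

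Among the positions where Adam is to move, take one, $z$, for which $x=\phi(z)$ is least. Let $B$ be its forbidden set, and let $D=C\setminus B$. Define
\[
I=\{y\in U\mid\text{every non-empty word over $D$ labels a path from $x$ to $y$}\}.
\]
This set has two properties.
\begin{itemize}
\item Every $y\in I$ is below $x$. Otherwise $x$ would have loops of all colours in $D$. Then $D^\omega\subseteq W$, and so $W=C^\omega$.
\item For $y\in I$ and $c\in D$, the least $c$-predecessor $y'$ of $y$ is in $I$. Indeed, for a non-empty word $v$ over $D$, a path from $x$ to $y$ labelled $vc$ reaches a vertex ${\geq y'}$ after reading $v$.
\end{itemize}

Let $E$ be the set of colours $c\in D$ for which some $y_c\in I$ has $c$-edges to all vertices of $I$. A word over $D$ with infinitely many occurrences of colours from $E$ labels a path in $I$. To see this, place $y_c$ before each occurrence of a colour $c\in E$, and fill in the other vertices backwards using the second property. It follows that $B'=B\cup E$ belongs to $\J$.

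Consider the positions reached from $z$ by the moves $(v,B')$, for all non-empty words $v$ over $D$. Let $y$ be the least of their images under $\phi$. By monotonicity, $y\in I$. At a position with image $y$, Eve answers with a non-empty word $u$ over $D\setminus E$. It leads to a position whose image is at least $x$. By the first property, $u$ labels paths from $y$ to all vertices of $I$.

Now choose a shortest non-empty word $u=cu'$ over $D\setminus E$ that labels paths from one vertex $y\in I$ to all vertices of $I$. Since $c\notin E$, some $y'\in I$ is not a $c$-successor of $y$. So $u'$ is non-empty, and all $c$-successors of $y$ are below $y'$. By monotonicity, $u'$ labels paths from $y'$ to all vertices of $I$. This contradicts the choice of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wadge}]
It remains to show that $W$ is equivalent to $M$ or $M^+$ for a meagre Borel objective $M$. If some $W_B$ is meagre, this follows from $W=W_\emptyset$ or from~\eqref{eq:WB}. So assume that every $W_B$ is comeagre. Then $W\leq W_B$ for all $B\in\J$, by~\eqref{eq:plus} and~\eqref{eq:WB}.

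We reduce $W^-$ to $W$, in rounds, using Adam's winning strategy. A round starts with his next move $(v,B)$, and we output $v$. As long as no $b$ is read, we apply a reduction of $W$ to $W_B$ to the input read in this round. When $b$ is read, we output one more colour of $C\setminus B$. We then treat everything output since $v$ as Eve's move, with the same forbidden set, and start a new round.

If the input has infinitely many occurrences of $b$, the output is a play won by Adam. So the input is outside $W^-$ and the output is outside $W$. Otherwise the last round is infinite, and its reduction gives the right answer by prefix-independence. Hence $W\equiv W^-$, and $W^-$ is a meagre Borel objective.
\end{proof}

\section{Conclusions}

For prefix-independent Borel objectives over countably many colours, we have determined which Wadge degrees are compatible with positionality, and shown that positionality can always be proved by lexicographic signatures. Both results are explicit in $\bdelta3$. There, the positional objectives are those given by min-parity automata without divergent runs that have sound well-founded layouts. Their degrees are those of the difference hierarchy, except for the duals of its limit levels.

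Several questions remain. As in~\cite{CO24,CO25}, soundness is a semantic condition, and one may ask for local conditions that imply it. The representatives built in Section~\ref{sec:wadge} use infinitely many colours, and we do not know which degrees occur over finite alphabets. Finally, we have treated neither objectives that depend on prefixes nor finite memory. It would be interesting to know which of the gaps of Corollary~\ref{cor:gaps} persist when Eve may use finitely many memory states.

\begin{thebibliography}{COSW26}

\bibitem[CO24]{CO24}
A.~Casares and P.~Ohlmann. Positional $\omega$-regular languages. In \emph{LICS}, 2024.

\bibitem[CO25]{CO25}
A.~Casares and P.~Ohlmann. The memory of $\omega$-regular and $\mathrm{BC}(\Sigma^0_2)$ objectives. In \emph{ICALP}, 2025. arXiv:2502.05840.

\bibitem[COSW26]{COSW26}
A.~Casares, P.~Ohlmann, M.~Skrzypczak and I.~Walukiewicz. Infinite lexicographic products of positional objectives. \emph{Logical Methods in Computer Science}, 22(4:18), 2026. arXiv:2506.14544.

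\bibitem[COV24]{COV24}
A.~Casares, P.~Ohlmann and P.~Vandenhove. A positional $\bpi3$-complete objective. Preprint, 2024.

\bibitem[Dup01]{Dup01}
J.~Duparc. Wadge hierarchy and Veblen hierarchy. Part I: Borel sets of finite rank. \emph{Journal of Symbolic Logic}, 66(1), 2001.

\bibitem[EJ91]{EJ91}
E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.

\bibitem[Kec95]{Kec95}
A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Ohl23]{Ohl23}
P.~Ohlmann. Characterizing positionality in games of infinite duration over infinite graphs. \emph{TheoretiCS}, 2, 2023. arXiv:2205.04309.

\bibitem[OS24]{OS24}
P.~Ohlmann and M.~Skrzypczak. Positionality in $\Sigma^0_2$ and a completeness result. In \emph{STACS}, 2024. arXiv:2309.17022.

\bibitem[Sho61]{Sho61}
J.~R. Shoenfield. The problem of predicativity. In \emph{Essays on the Foundations of Mathematics}. Magnes Press, 1961.

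\bibitem[Sol94]{Sol94}
S.~Solecki. Covering analytic sets by families of closed sets. \emph{Journal of Symbolic Logic}, 59(3), 1994.

\bibitem[Sun26]{Sun26}
Y.~Sun. Countable unions of positional $\bpi3$ objectives and a $\bsigma4$-complete example. arXiv:2612.00953, 2026.

\bibitem[Wal96]{Wal96}
I.~Walukiewicz. Pushdown processes: games and model checking. In \emph{CAV}, 1996.

\end{thebibliography}

\end{document}
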